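\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dff}{\mathrm{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nrg}{\mathbf{E}}
\newcommand{\dss}{\mathbf{D}}
\newcommand{\rem}{\mathbf{R}}
\newcommand{\ent}{\mathbf{S}}
\newcommand{\wass}{\mathbf{W}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Equilibration beyond weak coupling]{Exponential equilibration of degenerate cross-diffusion systems beyond weak coupling}
\author{Claude}
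\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider systems of degenerate drift-diffusion equations with $\Lambda$-convex potentials and cross-diffusion of strength $\eps$. For two species, Beck, Matthes and Zizza proved equilibration at rate $\Lambda-K\eps$ when $\eps$ is small and the coupling vanishes to high order at zero density and satisfies a swap condition.

We remove the smallness, the higher-order degeneracy and the swap condition. For any number of species, we obtain an explicit rate in the whole range in which the energy is uniformly convex. For small $\eps$ we also treat couplings such as $uv$, which do not vanish to first order, and again obtain the rate $\Lambda-K\eps$. For quadratic energies with a common potential we give a non-perturbative criterion, which applies to the thin film Muskat problem. Examples show that the hypotheses cannot be dropped.
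\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed at which non-negative solutions $u=(u_1,\dots,u_N)$ of
\begin{equation}\label{eq:pde}
\partial_tu_i=\dv\big(u_i\nabla[\partial_iH(u)+V_i]\big)\quad\text{on }\R^d,\qquad i=1,\dots,N,
\end{equation}
approach equilibrium. The potentials $V_i$ are $\Lambda$-convex. The Hessian of $H$ is comparable to that of a sum $H_0(u)=\sum_iF_i(u_i)$ of nonlinearities of porous medium type, and one should think of $H=H_0+\eps h$. The system is the Wasserstein gradient flow of the energy $\nrg$, with dissipation $\dss=\sum_i\dss_i$, where
\[
\nrg(u)=\int\big[H(u)+V\cdot u\big]\dd x,\qquad
\dss_i(u)=\int u_i\big|\nabla[\partial_iH(u)+V_i]\big|^2\dd x .
\]
The energy has a unique minimizer $\bar u$, which is compactly supported. Our aim is the inequality
\begin{equation}\label{eq:ED}
2\lambda\big[\nrg(u)-\nrg(\bar u)\big]\le\dss(u),
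\end{equation}
which implies convergence to $\bar u$ at exponential rate $\lambda$.

For $H=H_0$, inequality \eqref{eq:ED} holds with $\lambda=\Lambda$ by displacement convexity. Beck, Matthes and Zizza \cite{BMZ} showed that cross-diffusion destroys even displacement semi-convexity. They nevertheless proved convergence at rate $\Lambda-K\eps$ for $N=2$ and small $\eps$. They assume that $h$ and $\dff h$ vanish on the boundary of the quadrant. They further assume that $\dff h$, as a function of the pressures $F_i'(u_i)$, is bounded in $C^2$, vanishes to second order on that boundary, and satisfies a ``swap condition''.

We proceed differently. By convex duality, $\nrg(u)-\nrg(\bar u)$ is the minimum, over a vector of constants, of the integral of a non-negative density. We compare this density pointwise with the densities of $N$ scalar problems, whose masses need not be those of $u$. If the coupling vanishes to first order on the boundary, this proves \eqref{eq:ED} without any smallness and without any regularity of $\bar u$. Otherwise the comparison breaks down where one species is much thinner than another. We then cut off a layer of height $O(\eps)$ from that species and estimate the layer by a multiplier identity.

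\subsection{Relation to earlier work}
The scalar theory is due to Carrillo and Toscani \cite{CT}, Otto \cite{Otto}, and Del Pino and Dolbeault \cite{DD}; see \cite{CMV,AGS} for general nonlinearities.

For systems with compactly supported equilibria, the closest results are \cite{BMZ} and its counterpart for non-local attraction by Matthes and Parsch \cite{MP}. Both need small $\eps$, degeneracy of the coupling, and the swap condition. We do not treat non-local terms here. On bounded domains, exponential decay is known for small cross-diffusion \cite{ARSW} and, in great generality, towards constant states \cite{GJ}.

For the thin film Muskat problem $H$ is quadratic. Convergence to a self-similar profile was proved by Lauren\c cot and Matioc \cite{LM} for $d=1$, and by Ait Hammou Oulhaj, Canc\`es, Chainais-Hillairet and Lauren\c cot \cite{ACCL} for $d=2$. Neither paper gives a rate. In \cite{ACCL}, exponential convergence is observed numerically and left open.

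Several ideas are borrowed. Comparing integrands under an infimum over constants is the device of Holley and Stroock \cite{HS} for logarithmic Sobolev inequalities. The effective potential in Section~\ref{sct:lip} and the passage to the $L^1$-norm in Section~\ref{sct:longtime} come from \cite{BMZ}. Solutions are constructed by the scheme of \cite{JKO} and the flow interchange of \cite{MMS}, as in \cite{BMZ,DEF}.

\subsection{General hypotheses}
The following is assumed throughout.
\begin{itemize}
\item \textbf{Potentials.} $V_i\in C^2(\R^d)$, $\min V_i=0$, and $\Lambda\eins\le\nabla^2V_i\le M\eins$ with $\Lambda>0$.
\item \textbf{Nonlinearities.} $F_i\in C^1([0,\infty))\cap C^2((0,\infty))$, with $F_i(0)=F_i'(0)=0$ and $F_i''>0$. McCann's condition $rF_i'(r)\le F_i(r)+r^2F_i''(r)$ holds, and
\begin{equation}\label{hyp:F}
F_i''(r)\le C_FF_i''(s)\quad\text{whenever }0<r\le2s .
\end{equation}
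\item \textbf{Coupling.} $H\in C^1(\R_{\ge0}^N)\cap C^2(\R_{>0}^N)$, $H(0)=0$, $\dff H(0)=0$, and for some $0<a\le b$,
\begin{equation}\label{hyp:H}
a\,\dff^2H_0\le\dff^2H\le b\,\dff^2H_0 .
\end{equation}
\end{itemize}
Condition \eqref{hyp:F} is not made in \cite{BMZ}. It holds for every nonlinearity considered there whose second derivative is comparable to a power at infinity.

We fix masses $\mass_i>0$. Let $\X$ be the set of $N$-tuples of non-negative densities with these masses and finite second moments, and let $\wass^2$ be the sum of the squared $L^2$-Wasserstein distances of the components. We write
\[
p=\dff H(u),\qquad \mu=p+V,\qquad q_i=F_i'(u_i).
\]
A state $u\in\X$ is \emph{admissible} if $\nrg(u)<\infty$ and $p\in W^{1,1}_\loc$. We say that \eqref{eq:ED} \emph{holds} if it is true for all admissible $u$.

\subsection{Results}
Existence needs nothing beyond the general hypotheses.

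\begin{theorem}\label{thm:exist}
The energy has a unique minimizer $\bar u\in\X$, which is continuous and compactly supported. For every $u^0\in\X$ of finite energy, the minimizing movement scheme converges along a sequence of step sizes to a weak solution. This is a $\wass$-continuous curve in $\X$ starting at $u^0$, with $p\in L^1_\loc([0,\infty);W^{1,1}_\loc)$ and $\int_0^\infty\dss\dd t<\infty$, that satisfies \eqref{eq:pde} in the sense of distributions.
\end{theorem}

The next three theorems establish \eqref{eq:ED}. The first keeps the first-order vanishing from \cite{BMZ} and needs no smallness.

\begin{theorem}\label{thm:whole}
Assume that, for each $i$, $\partial_iH(u)=0$ whenever $u_i=0$. Then \eqref{eq:ED} holds with
\[
\lambda=\frac{a}{b\,\omega}\,\Lambda,\qquad
\omega:=\max_i\,\sup\Big\{\frac{F_i''(r)}{F_i''(s)}:\ 0<r\le s,\ F_i'(s)\le\frac baF_i'(r)\Big\}\le C_F .
\]
In particular, $\lambda=\Lambda a/b$ if all $F_i''$ are non-decreasing, as for $F_i(r)=r^{m_i}/m_i$ with $m_i\ge2$.
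\end{theorem}

\begin{remark}
In the setting of \cite{BMZ}, $H_0+2\eps^*h$ is convex, and the bound $L$ on the first derivatives of $\dff h$ with respect to the pressures gives $|\partial_{jk}h|\le L\min\{F_j'',F_k''\}$. Under \eqref{hyp:F}, Theorem~\ref{thm:whole} therefore yields
\[
\lambda=\frac{1-\eps/(2\eps^*)}{(1+2L\eps)\,\omega}\,\Lambda\qquad\text{for all }0\le\eps<2\eps^* .
\]
The swap condition, the second-order bounds and the higher degeneracy are not used. If the functions $r^kF_i''(r)$ are non-decreasing for some $k\ge0$, then $F_i'\le C_FrF_i''$ gives $\omega\le(b/a)^{kC_F}$, so that $\lambda\ge\Lambda-K\eps$.
\end{remark}

The second theorem drops the vanishing on the boundary altogether. It only asks that $\dff h$ be Lipschitz in the densities and in the pressures. It covers $H=\frac12(u^2+v^2)\pm\eps uv$, which is excluded in \cite{BMZ}.

\begin{theorem}\label{thm:lip}
Let $F_i(r)=r^{m_i}/m_i$ with $m_i\ge2$, and let $H=H_0+\eps h$ with
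\begin{equation}\label{hyp:lip}
|\partial_{jk}h(u)|\le\min\{1,F_k''(u_k)\}\quad\text{for all }j,k .
\end{equation}
There are $\bar\eps,K>0$ such that \eqref{eq:ED} holds with $\lambda=\Lambda-K\eps$ for $0<\eps\le\bar\eps$. They depend only on $d$, $N$, the exponents, the potentials, and positive upper and lower bounds for the masses.
\end{theorem}

The third theorem needs neither vanishing nor smallness.

\begin{theorem}\label{thm:quad}
Let $H(u)=\frac12u\cdot Au$ with $A$ symmetric and positive definite, and let all $V_i$ be equal. Assume that for every principal submatrix $A'$ of $A$, the solution of $A'\xi=(1,\dots,1)^T$ has positive entries. Then \eqref{eq:ED} holds with $\lambda=\Lambda/C_A$, where $C_A$ depends only on $A$.
\end{theorem}

For $N=2$ the condition reads $A_{12}<\min\{A_{11},A_{22}\}$. For the coupling $\eps uv$, this is the full range $|\eps|<1$ of strict convexity. The rescaled Muskat system of \cite{ACCL} is
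\[
\partial_tf=\dv\big(f\nabla[\nu f+\nu g+V]\big),\qquad\partial_tg=\dv\big(g\nabla[\varrho f+g+V]\big),\qquad V=|x|^2/8 .
\]
It takes the form \eqref{eq:pde} for $u=(\varrho f/\nu,g)$, with $A_{11}=\nu^2/\varrho$, $A_{12}=\nu$ and $A_{22}=1$. Hence Theorem~\ref{thm:quad} applies for $\varrho<\nu<1$ and all masses. We do not settle the question of \cite{ACCL} for other values of $\nu$.

\begin{theorem}\label{thm:longtime}
In the situation of Theorem~\ref{thm:whole}, \ref{thm:lip} or \ref{thm:quad}, the solutions from Theorem~\ref{thm:exist} satisfy
\[
\frac1B\sum_i\|u_i(t)-\bar u_i\|_{L^1}^2\le\nrg(u(t))-\nrg(\bar u)\le e^{-2\lambda t}\big[\nrg(u^0)-\nrg(\bar u)\big]
\]
for all $t\ge0$, with $B$ independent of $u^0$. The same is true for every weak solution with $\nrg(u(t))+\int_s^t\dss\le\nrg(u(s))$ for all $0\le s\le t$, such as those of \cite{ACCL}.
\end{theorem}

The following examples, all with $N=2$, are verified in the appendix.

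\begin{proposition}\label{prp:sharp}\leavevmode
\begin{enumerate}
\item Let $H=\frac12(u^2+v^2)+\eps\frac{u^2v^2}{u^2+v^2}$ with $\eps\ge0$, let $V_1=V_2=\frac\Lambda2|x|^2$, and let $\mass_1=\mass_2$. Then $H$ is convex if and only if $\eps\le\frac23$. For $\eps<\frac23$, the best constant in \eqref{eq:ED} satisfies
\[
\frac{1-3\eps/2}{1+2\eps}\,\Lambda\le\lambda\le\frac{1-3\eps/2}{1+\eps/2}\,\Lambda .
\]
\item Let $d=1$, $V_1=x^2/2$, $V_2=kV_1$ with $k>0$, and $H=\frac12u\cdot Au$ with $A$ positive definite and $kA_{12}>A_{22}$. For suitable masses there is an admissible state $u\ne\bar u$ with $\dss(u)=0$.
\item Let $V_1=V_2=|x|^2/2$ and $H=\frac{u^2}2+\frac{v^4}4+\eps\frac{uv^4}{u+v^2}$. Then \eqref{hyp:H} holds with $a,b=1+O(\eps)$. For every small $\eps>0$ there is an admissible state $u\ne\bar u$ with $\dss(u)=0$, for masses that tend to positive limits as $\eps\to0$.
\end{enumerate}
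\end{proposition}

By (1), the loss of order $\eps$ is real, and in this example Theorem~\ref{thm:whole} is optimal up to a factor $7/4$ on the whole range. By (2), one cannot drop the vanishing in Theorem~\ref{thm:whole} or the smallness in Theorem~\ref{thm:lip}. Moreover, for $N=2$ and $d=1$, the condition in Theorem~\ref{thm:quad} is necessary, except possibly in the case of equality. Such steady states were found for the Muskat problem in \cite{LM}. By (3), condition \eqref{hyp:lip} cannot be replaced by $|\partial_{jk}h|\le(F_j''F_k'')^{1/2}$.

\section{Preliminaries}

\subsection{Notation}
For convex $J$, let $d_J(r|\bar r)=J(r)-J(\bar r)-\dff J(\bar r)\cdot(r-\bar r)$. By \eqref{hyp:H}, we have $a\,d_{H_0}\le d_H\le b\,d_{H_0}$ and $aH_0\le H\le bH_0$. If $\partial_iH$ vanishes on $\{u_i=0\}$, then integration of $\partial_{ii}H$ gives
\begin{equation}\label{eq:pq}
aF_i'(u_i)\le\partial_iH(u)\le bF_i'(u_i).
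\end{equation}

Legendre transforms are taken over non-negative arguments. Thus $H^*\in C^1(\R^N)$, and $v=\dff H^*(\pi)$ is characterized by
\begin{equation}\label{eq:KKT}
v_i\ge0,\qquad\partial_iH(v)\ge\pi_i,\qquad\text{with }\partial_iH(v)=\pi_i\text{ if }v_i>0 .
\end{equation}
For a scalar nonlinearity $F$, the function $\beta=(F^*)'$ is the inverse of $F'$, extended by zero to the negative axis. For $f,q\in\R$ we put
\begin{equation}\label{eq:psi}
\psi_F(f,q):=F^*(q-f)-F^*(q)+f\beta(q)=\int_0^1f\,[\beta(q)-\beta(q-tf)]\dd t\ge0 .
\end{equation}
We write $\beta_i$ and $\psi_i$ when $F=F_i$. We use freely that the gradients of two Sobolev functions agree a.e.\ on the set where the functions agree.

\subsection{The scalar inequality}
\begin{lemma}\label{lem:scalar}
Let $F$ and $V$ satisfy the general hypotheses. Let $\rho\ge0$ be non-zero, with $\rho$, $F(\rho)$ and $V\rho$ integrable and $q:=F'(\rho)\in W^{1,1}_\loc$. Define $c$ by $\int\beta(c-V)=\int\rho$. Then
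\[
\int\psi_F(q+V-c,q)\dd x\le\frac1{2\Lambda}\int\rho\,|\nabla(q+V)|^2\dd x .
\]
\end{lemma}

This is the known generalized logarithmic Sobolev inequality. The integrand on the left equals $F(\rho)+(V-c)\rho+F^*(c-V)$. So the left-hand side is the excess of the $\Lambda$-displacement convex functional $\int[F(\rho)+V\rho]$ over its minimum at the given mass. At this level of regularity, the estimate follows from \cite[Lemma 2.4.13 and Theorem 10.4.13]{AGS}; the doubling condition required there is a consequence of \eqref{hyp:F}. The constant does not depend on the mass, since $r\mapsto F(mr)/m$ satisfies McCann's condition for every $m>0$.

\section{Stationary solutions}

The concave $C^1$-function $J(c)=c\cdot\mass-\int H^*(c-V)\dd x$ on $\R^N$ satisfies
\begin{equation}\label{eq:J}
J(0)=0,\qquad J(c)\le\sum_i\Big[c_i\mass_i-\int(bF_i)^*(c_i-V_i)\dd x\Big].
\end{equation}
The right-hand side tends to $-\infty$ as $|c|\to\infty$. Hence $J$ has a maximizer $\bar c$, and
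\[
\bar u:=\dff H^*(\bar c-V)
\]
has the prescribed masses. It is continuous, and it vanishes where all $V_i\ge\bar c_i$. Put $\bar\mu=\dff H(\bar u)+V$. By \eqref{eq:KKT}, $\bar\mu_i\ge\bar c_i$ with equality on $\{\bar u_i>0\}$. Therefore
\begin{equation}\label{eq:coercive}
\nrg(u)-\nrg(\bar u)=\int\big[d_H(u|\bar u)+(\bar\mu-\bar c)\cdot u\big]\dd x\qquad(u\in\X),
\end{equation}
and $\bar u$ is the unique minimizer. This proves the first part of Theorem~\ref{thm:exist}.

\begin{lemma}\label{lem:dual}
Let $u\in\X$ have finite energy, let $c\in\R^N$ be arbitrary, and put $f=\mu-c$. Then $\nrg(u)-\nrg(\bar u)\le\int\Delta_c\dd x$, where
\[
\Delta_c:=H(u)+(V-c)\cdot u+H^*(c-V)=H^*(p-f)-H^*(p)+f\cdot u .
\]
Moreover, $\Delta_c\le a\sum_i\psi_i(f_i/a,q_i)$.
\end{lemma}
\begin{proof}
Integrate $H(\bar u)+(V-c)\cdot\bar u\ge-H^*(c-V)$ and use that $u$ and $\bar u$ have the same masses. This gives the first claim. For the second,
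\[
\Delta_c=\sup_{v\ge0}\big[f\cdot(u-v)-d_H(v|u)\big]\le\sum_i\sup_{v_i\ge0}\big[f_i(u_i-v_i)-a\,d_{F_i}(v_i|u_i)\big]=a\sum_i\psi_i(f_i/a,q_i).\qedhere
\]
\end{proof}

\section{The energy--dissipation inequality}

In this section, $u$ is admissible with $\dss(u)<\infty$.

\subsection{Couplings that vanish on the boundary}
\begin{proof}[Proof of Theorem~\ref{thm:whole}]
We claim that, pointwise and for every $c$,
\begin{equation}\label{eq:compare}
\Delta_c\le\frac{b\omega}a\sum_i\psi_{bF_i}(f_i,p_i).
\end{equation}
For $0\le t\le1$ put
\[
p^t=p-tf,\qquad u^t=\dff H^*(p^t),\qquad q_i^t=F_i'(u_i^t),\qquad G(t)=-f\cdot u^t .
\]
Then $G$ is continuous and non-decreasing, and $\Delta_c=\int_0^1[G(t)-G(0)]\dd t$. By \eqref{eq:KKT} and the vanishing hypothesis, $\partial_iH(u^t)=(p_i^t)_+$. So \eqref{eq:pq} gives
\begin{equation}\label{eq:qt}
(p_i^t)_+/b\le q_i^t\le(p_i^t)_+/a .
\end{equation}

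Removing finitely many points splits $[0,1]$ into intervals on which $I=\{i:p_i^t>0\}$ is constant. Let $\delta$ denote the increment between two times in one such interval. Then $\delta u_i=0$ for $i\notin I$. For $i\in I$, let $k_i>0$ be the difference quotient of $\beta_i$ between the two values of $q_i^t$, or the derivative if they coincide. By \eqref{hyp:H} and the Cauchy--Schwarz inequality,
\[
\delta G\,\delta t=\delta p\cdot\delta u\ge a\sum_{i\in I}\delta q_i\,\delta u_i=a\sum_{i\in I}\frac{(\delta u_i)^2}{k_i},
\qquad
(\delta G)^2\le\sum_{i\in I}k_if_i^2\,\sum_{i\in I}\frac{(\delta u_i)^2}{k_i}.
\]
Hence $\delta G/\delta t\le a^{-1}\sum_{i\in I}k_if_i^2$, and $G$ is locally Lipschitz on the interval. By \eqref{eq:qt} and the definition of $\omega$,
\[
G'(t)\le\frac1a\sum_{i\in I}f_i^2\beta_i'(q_i^t)\le\frac\omega a\sum_{i\in I}f_i^2\beta_i'(p_i^t/b)
=-\frac{b\omega}a\,\frac{\mathrm d}{\mathrm dt}\sum_if_i\,\beta_i(p_i^t/b)
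\]
almost everywhere. Since $((bF_i)^*)'=\beta_i(\cdot/b)$, two integrations and \eqref{eq:psi} give \eqref{eq:compare}.

Now apply Lemma~\ref{lem:scalar} with nonlinearity $bF_i$ to $\rho_i=\beta_i(p_i/b)$. By \eqref{eq:pq}, $\rho_i$ is non-zero and $\rho_i\le u_i$. We obtain $c_i$ such that
\[
\int\psi_{bF_i}(\mu_i-c_i,p_i)\dd x\le\frac1{2\Lambda}\int\rho_i|\nabla\mu_i|^2\dd x\le\frac1{2\Lambda}\dss_i(u).
\]
Lemma~\ref{lem:dual} with this $c$, together with \eqref{eq:compare}, completes the proof.
\end{proof}

\subsection{Lipschitz couplings: reduction to one species}\label{sct:lip}
In this and the next two subsections, we work under the hypotheses of Theorem~\ref{thm:lip}, and $\eps$ is as small as needed. Constants depend only on the data listed in that theorem. Condition \eqref{hyp:H} holds with $a=1-N\eps$ and $b=1+N\eps$. Put
\[
\rem:=\dss(u)+\nrg(u)-\nrg(\bar u).
\]

\begin{proposition}\label{prp:core}
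For every $i$ there is $c_i\in\R$ such that
\[
\int\psi_i(\mu_i-c_i,q_i)\dd x\le\frac1{2\Lambda}\dss_i(u)+K\eps\rem .
\]
\end{proposition}

The function $\psi_i$ is homogeneous of degree $m_i/(m_i-1)$, and $0\le f\partial_f\psi_i\le C\psi_i$ for $q\ge0$. Indeed, for $q=1$ the quotient $f\partial_f\psi_i/\psi_i$ is continuous in $f\neq0$, with limits $2$, $1$ and $m_i/(m_i-1)$ at $0$, $+\infty$ and $-\infty$. Consequently,
\begin{equation}\label{eq:scale}
\psi_i(\alpha f,\alpha'q)\le(1+C\eps)\,\psi_i(f,q)\qquad\text{for }q\ge0\text{ and }\alpha,\alpha'=1+O(\eps).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Lemma~\ref{lem:dual}, estimate \eqref{eq:scale} and Proposition~\ref{prp:core} give
\[
\nrg(u)-\nrg(\bar u)\le\frac1{2\Lambda}\dss(u)+K'\eps\big[\dss(u)+\nrg(u)-\nrg(\bar u)\big].
\]
Rearranging yields the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:core} for $m_i>2$]
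By \eqref{hyp:lip}, $|\partial_k\partial_ih|\le F_i''(u_i)$, which tends to zero with $u_i$. So $\partial_ih$ is constant on $\{u_i=0\}$, and hence zero there. Thus \eqref{eq:pq} holds. Apply Lemma~\ref{lem:scalar} to $\beta_i(p_i)\le(1+C\eps)u_i$, and use \eqref{eq:scale} to replace $p_i$ by $q_i$ in the second argument of $\psi_i$.
\end{proof}

\subsection{A modified density}
Fix $i$ with $m_i=2$, so that $q_i=u_i$. For every $k$, let
\[
z_k(r)=\int_0^r\min\{1,F_k''(t)\}\dd t,\qquad\zeta_k=z_k\circ\beta_k .
\]
Then $\zeta_k$ is $1$-Lipschitz on $\R$, $\zeta_k(q_k)\le u_k$, and $\zeta_i(t)=t_+$. By \eqref{hyp:lip}, we can write $\partial_jh(u)=\theta_j(z_1(u_1),\dots,z_N(u_N))$, where $\theta_j$ is $1$-Lipschitz for the $\ell^1$-norm and $\theta_j(0)=0$. Define
\[
\sigma=\eps\,\partial_ih(\bar u),\qquad W=V_i+\sigma,\qquad s=\sum_k|z_k(u_k)-z_k(\bar u_k)|,\qquad g^2=\sum_ku_k|\nabla\mu_k|^2 .
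\]
The function $W$ is the effective potential of species $i$ at equilibrium. We have
\begin{equation}\label{eq:muW}
|\mu_i-W-u_i|\le\eps s .
\end{equation}
Let $c_0>0$ be defined by $\int(c_0-V_i)_+=\mass_i$.

\begin{lemma}\label{lem:W}
We have $|\sigma|+|\nabla\sigma|\le C_0\eps$, $|\bar c_i-c_0|\le C_0\eps$ and $u_i\le C+s$. Moreover,
\[
\int\big[g^2+s^2+u_i(W-\bar c_i)_+\big]\dd x\le C\rem .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:J}, $|\bar c|\le C$, so $\bar u$ and $\sigma$ vanish outside a fixed ball. The map $w\mapsto w+\eps\theta(\zeta(w))$ is a bijection of $\R^N$ with a $2$-Lipschitz inverse. Let $\bar w$ be the preimage of $\bar c-V$. By \eqref{eq:KKT}, $\bar u_k=\beta_k(\bar w_k)$ for all $k$, so $\sigma=\eps\theta_i(\zeta(\bar w))$. This gives the bounds on $\sigma$, and $\bar u_i\le C$. Hence $u_i\le C+s$.

Next, \eqref{eq:KKT} gives $\bar u_i=(\bar c_i-W)_+$ and $\bar\mu_i-\bar c_i=(W-\bar c_i)_+$. Comparing masses, we find $|\bar c_i-c_0|\le\sup|\sigma|$. Finally, $z_k'\le\min\{1,F_k''\}$ implies
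\[
\big(z_k(r)-z_k(\bar r)\big)^2=2\int_{\bar r}^rz_k'(t)\big(z_k(t)-z_k(\bar r)\big)\dd t\le2d_{F_k}(r|\bar r).
\]
The integral bound now follows from \eqref{eq:coercive}.
\end{proof}

The dissipation controls $\nabla\mu_k$ only with the weight $u_k$. We therefore replace $u_i$ by a nearby function whose gradient involves only species that are at least half as dense as species $i$. This construction takes the place of the swap condition. Write $[t]_\ell=\max\{-\ell,\min\{t,\ell\}\}$ and $\langle x\rangle=1+|x|$.

\begin{lemma}\label{lem:rho}
There is $\rho\in W^{1,1}_\loc$ such that
\begin{gather}
|\rho-u_i|\le C\eps u_i,\qquad|\rho+W-\mu_i|\le\eps s,\label{eq:rho1}\\
\sqrt{u_i}\,|\nabla(\rho+W-\mu_i)|\le C\eps\big(g+\sqrt{u_i}\langle x\rangle\big)\eins_{\{u_i<s\}}.\label{eq:rho2}
\end{gather}
\end{lemma}
\begin{proof}
Define $\Theta\colon\R^N\to\R^N$ by
\[
\Theta_j(w)=w_j+\eps\,\theta_j\Big(\big((\zeta_k(w_k)-\zeta_i(w_i))_+\big)_{k=1}^N\Big).
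\]
In the maximum norm, $\Theta-\mathrm{id}$ is $2N\eps$-Lipschitz, so $\Theta$ has a $2$-Lipschitz inverse. Put $w=\Theta^{-1}(p)\in W^{1,1}_\loc$. Since $p=q+\eps\theta(\zeta(q))$, we have $|\Theta(q)-p|_\infty\le N\eps u_i$. Hence
\[
|w-q|_\infty\le2N\eps u_i,
\]
and in particular $w_i\ge u_i/2$.

Let $S(x)$ consist of $i$ and all $k$ with $\zeta_k(w_k)>w_i$. For $k\in S\setminus\{i\}$,
\[
u_k\ge\zeta_k(q_k)\ge w_i-2N\eps u_i\ge u_i/2 .
\]
The $k$-th argument of $\theta_j$ has zero gradient a.e.\ where $k\notin S$. Thus
\[
|\nabla w_j-\nabla p_j|\le2N\eps\max_{k\in S}|\nabla w_k|\quad\text{for all }j .
\]
Taking the maximum over $j\in S$ gives $\max_S|\nabla w_k|\le2\max_S|\nabla p_k|$. For $k\in S$ we have $\sqrt{u_i}|\nabla p_k|\le C(g+\sqrt{u_i}\langle x\rangle)$. Therefore
\begin{equation}\label{eq:wi}
\sqrt{u_i}\,|\nabla(w_i-p_i)|\le C\eps\big(g+\sqrt{u_i}\langle x\rangle\big).
\end{equation}

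Now let $\vartheta=(4N+2)\eps$ and
\[
\rho:=w_i+[\mu_i-W-w_i]_{\vartheta w_i}.
\]
By \eqref{eq:muW},
\[
|\mu_i-W-w_i|\le2N\eps u_i+\eps s\le\vartheta w_i+\eps(s-u_i).
\]
This gives \eqref{eq:rho1}, and it shows that $\rho+W=\mu_i$ on $\{s\le u_i\}$. Where $\rho+W\ne\mu_i$, we have $\rho=(1\pm\vartheta)w_i$, and so
\[
\nabla(\rho+W-\mu_i)=(1\pm\vartheta)\nabla(w_i-p_i)\pm\vartheta\nabla p_i+\nabla\sigma .
\]
Estimate \eqref{eq:rho2} follows from \eqref{eq:wi} and Lemma~\ref{lem:W}.
\end{proof}

\subsection{Proof of the core estimate}
We prove Proposition~\ref{prp:core} for $m_i=2$. Here
\[
\psi(f,q):=\psi_i(f,q)=\tfrac12(q-f)_+^2-\tfrac12q_+^2+fq_+\qquad(f,q\in\R).
\]
The following facts are read off from this formula.
\begin{itemize}
\item[(a)] $\psi$ is non-decreasing in $q$. For $f\ge q$, it is affine in $f$ with slope $q_+$.
\item[(b)] $\sqrt{2\psi}$ is $1$-Lipschitz in $f$. So $|f-f'|\le\eps s$ implies $\psi(f,q)\le(1+\eps)\psi(f',q)+\eps s^2$.
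\item[(c)] Let $q\ge0$. Then $\psi=f^2/2$ for $f\le q$, and $\psi\ge fq/2$ for $f\ge q$. Hence $f^2\le4\psi$ for $f\le2q$.
\end{itemize}

A parameter $\eta\in(0,1]$ will be fixed in Step 3. Constants $C$ are independent of $\eta$, whereas $K$ and the smallness of $\eps$ may depend on it. Put
\[
\ell=(C_0+1)\eps,\qquad\chi=\min\Big\{1,\Big(2-\frac{V_i-c_0}\eta\Big)_+\Big\},\qquad\mathcal G=\{V_i\le c_0+\eta\}\cap\{s\le1\}.
\]
On $\{V_i>c_0+\eta\}$ we have $\langle x\rangle^2\le K(W-\bar c_i)$. On the rest of $\mathcal G^c$ we have $u_i\langle x\rangle^2\le Cs^2$. So Lemma~\ref{lem:W} gives
\begin{equation}\label{eq:bad}
\int_{\mathcal G^c}u_i\langle x\rangle^2\dd x\le K\rem .
\end{equation}

\medskip\noindent\emph{Step 1: the scalar inequality above a thin layer.}
Define
\[
\hat q=\rho+\chi\big([p_i-\rho]_\ell-2\ell\big),\qquad\hat\rho=\hat q_+ .
\]
Then
\begin{equation}\label{eq:layer}
\rho-3\ell\chi\le\hat q\le\rho-\ell\chi .
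\end{equation}
We have $p_i-\rho=\sigma-(\rho+W-\mu_i)$. On $\mathcal G$, therefore, $|p_i-\rho|\le\ell$ and $\hat q+V_i=\mu_i-2\ell$. On $\mathcal G^c$,
\[
|\nabla(\hat q+V_i-\mu_i)|\le|\nabla(p_i-\rho)|+3\ell|\nabla\chi| .
\]
By \eqref{eq:rho2} and \eqref{eq:bad}, it follows that $\int\hat\rho\,|\nabla(\hat q+V_i-\mu_i)|^2\le K\eps^2\rem$.

The mass of $\hat\rho$ differs from $\mass_i$ by at most $C\eps$. So Lemma~\ref{lem:scalar}, applied to $\hat\rho$, yields a constant $c$ with $|c-c_0|\le C\eps$ such that $\hat f:=\hat q+V_i-c$ satisfies
\begin{equation}\label{eq:step1}
\int\psi(\hat f,\hat q)\dd x\le\frac1{2\Lambda}\int\hat\rho\,|\nabla\mu_i|^2\dd x+K\eps\rem .
\end{equation}
Here we used that $\psi(\hat f,\hat q)=\psi(\hat\rho+V_i-c,\hat\rho)$; where $\hat q\le0$, both sides equal $\frac12(c-V_i)_+^2$.

\medskip\noindent\emph{Step 2: splitting off the layer.}
Put
\[
c_i=c+2\ell,\qquad\phi=\rho+W-c_i,\qquad\Psi=\psi(\phi,\rho),\qquad k=3\ell\chi,\qquad e=\Psi-\psi(\phi,\rho-k).
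\]
The function $\Psi$ is integrable because $u$ has finite energy. By (a) and \eqref{eq:layer}, we have $0\le e\le\Psi\le e+\psi(\phi,\hat q)$. We compare $\phi$ with $\hat f$.

Where $V_i\le c_0+\eta$, we have $\phi-\hat f=[\sigma]_\ell-[p_i-\rho]_\ell$. Thus $|\phi-\hat f|\le\eps s$ by \eqref{eq:rho1}, and (b) applies.

Where $V_i>c_0+\eta$, we have $|\phi-\hat f|\le4\ell\le V_i-c=\hat f-\hat q$. Thus $\phi,\hat f\ge\hat q$, and (a) gives $\psi(\phi,\hat q)\le\psi(\hat f,\hat q)+4\ell\rho$.

Together with \eqref{eq:bad} and \eqref{eq:step1}, this yields
\begin{equation}\label{eq:step2}
\int\Psi\dd x\le\int e\dd x+\frac1{2\Lambda}\int\hat\rho\,|\nabla\mu_i|^2\dd x+K\eps\rem .
\end{equation}

\medskip\noindent\emph{Step 3: the layer.}
We show that $\int e$ is controlled by the part of the dissipation not yet used:
\begin{equation}\label{eq:step3}
\int e\dd x\le\frac1{2\Lambda}\int(\rho-\hat\rho)|\nabla\mu_i|^2\dd x+K\eps\Big(\rem+\int\Psi\dd x\Big).
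\end{equation}
Let $r=\rho-\phi=c_i-W$ and $\gamma(t)=\min\{t_+,k\}$. By \eqref{eq:psi},
\[
e=\int_r^\rho[\gamma(\rho)-\gamma(t)]\dd t,\qquad\Psi=\int_r^\rho\eins_{\{t>0\}}(t-r)\dd t .
\]
Consider
\[
Q=\int_r^\rho\gamma(t)(t-r)\dd t .
\]
This is a $C^1$-function of $(\rho,r,k)$, with $0\le Q\le k\Psi$ and $0\le\partial_kQ\le\Psi$. Since $\nabla\rho=\nabla\phi+\nabla r$ and $\nabla r=-\nabla W$, the chain rule gives
\[
\nabla Q=\gamma(\rho)\,\phi\nabla\phi-e\nabla W+\partial_kQ\,\nabla k .
\]
The right-hand side is integrable, because $\phi$ and $\sqrt\rho\,\nabla\phi$ belong to $L^2_\loc$ and all terms vanish outside the support of $\chi$. So $Q$ is a compactly supported $W^{1,1}$-function. Let $x_i$ be the minimum point of $V_i$, and test the identity with $Y=x-x_i$. Since $k+|\nabla k|\le K\eps$, we get
\[
\int e\,Y\cdot\nabla W\dd x\le C\int\gamma(\rho)|\phi||\nabla\phi|\dd x+K\eps\int\Psi\dd x .
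\]

By convexity, $Y\cdot\nabla W\ge V_i-C\eps$ on the support of $\chi$. This is at least $c_0/4$ where $V_i\ge c_0/2$. Where $V_i<c_0/2$, we have $r\ge c_0/3\ge k$. There $e\neq0$ forces $\rho<k$, hence $\phi\le-c_0/4$ and $e\le k|\phi|\le C\eps\Psi$. Consequently,
\begin{equation}\label{eq:mult}
\int e\dd x\le C_1\int\gamma(\rho)|\phi||\nabla\phi|\dd x+K\eps\int\Psi\dd x,
\end{equation}
with $C_1$ independent of $\eta$.

We need two pointwise bounds on the support of $\chi$:
\begin{equation}\label{eq:two}
\gamma(\rho)\phi^2\le10\eta\,e+4k\Psi,\qquad\gamma(\rho)|\phi|\,\eins_{\{u_i<s\}}\le2\Psi+s^2 .
\end{equation}
For $\phi\le2\rho$, the first follows from (c). For $\phi>2\rho$, we have $\phi<-2r\le5\eta$ and $e\ge\gamma(\rho)(\phi-\rho)\ge\gamma(\rho)\phi/2$, which gives the first bound again. For the second, if $\phi>\rho$, then $\gamma(\rho)\phi\le\rho\phi\le2\Psi$. If $\phi\le\rho$ and $u_i<s$, then $\gamma(\rho)|\phi|\le2s|\phi|\le s^2+2\Psi$.

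Now $|\nabla\phi|\le|\nabla\mu_i|+|\nabla(\rho+W-\mu_i)|$. By Young's inequality, \eqref{eq:rho2} and the second bound in \eqref{eq:two},
\[
C_1\gamma(\rho)|\phi||\nabla\phi|\le\frac1{12\Lambda}\gamma(\rho)|\nabla\mu_i|^2+C_2\gamma(\rho)\phi^2+C\eps(g^2+s^2+\Psi),
\]
where $C_2=3\Lambda C_1^2+1$. Fix $\eta=1/(20C_2)$. By the first bound in \eqref{eq:two}, the middle term is at most $e/2+C\eps\Psi$, and $e/2$ can be absorbed in \eqref{eq:mult}. Finally, \eqref{eq:layer} gives $\gamma(\rho)\le3\min\{\rho,\ell\chi\}\le3(\rho-\hat\rho)$. This proves \eqref{eq:step3}.

\medskip\noindent\emph{Step 4: conclusion.}
Insert \eqref{eq:step3} into \eqref{eq:step2} and use $\rho\le(1+C\eps)u_i$. We obtain
\[
\int\psi(\phi,\rho)\dd x\le\frac1{2\Lambda}\dss_i(u)+K\eps\rem .
\]
By \eqref{eq:rho1}, (b) and \eqref{eq:scale}, we have $\psi(\mu_i-c_i,u_i)\le(1+C\eps)\psi(\phi,\rho)+C\eps s^2$. Proposition~\ref{prp:core} follows.\qed

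\subsection{Quadratic energies with a common potential}
\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Here $V$ denotes the common potential, $F_i(r)=r^2/2$, and constants depend only on $A$. For $S\subset\{1,\dots,N\}$, let $\xi^S$ be the vector supported in $S$ with $(A\xi^S)_j=1$ for $j\in S$. By assumption, $\xi_j^S>0$ for $j\in S$. Put $\gamma_j^S=1-(A\xi^S)_j$, which vanishes for $j\in S$. For $j\notin S$, the vector $v=\xi^{S\cup\{j\}}-\xi^S$ satisfies $0<v\cdot Av=\xi_j^{S\cup\{j\}}\gamma_j^S$. Hence $\gamma_j^S>0$.

Define
\[
U(w)=\int_0^\infty\xi^{\{j\,:\,w_j>t\}}\dd t\qquad(w\in\R^N_{\ge0}).
\]
Then $w_j/C\le U_j(w)\le Cw_j$. The map $U$ is a bijection of $\R^N_{\ge0}$. Indeed, if $v=U(w)$ has support $S$, then the smallest positive entry of $w$ must be $t_1=\min_{j\in S}v_j/\xi_j^S$, and $v-t_1\xi^S=U((w-t_1)_+)$ has smaller support. This recursion determines exactly one preimage of each $v$. Moreover, $U$ is linear on each of the finitely many cones on which the order of the entries is fixed. So $U$ is bi-Lipschitz.

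Put $w=U^{-1}(u)\in W^{1,1}_\loc$ and $\phi_j=w_j+V$. On the set where $w_1\ge\dots\ge w_N$,
\[
\mu_j=\phi_j+\sum_{k<j}\big(1-\gamma_j^{\{1,\dots,k\}}\big)(\phi_k-\phi_{k+1}).
\]
This system is triangular, with diagonal coefficients $\gamma_j^{\{1,\dots,j-1\}}>0$. So $|\nabla\phi_j|\le C\sum_{k\le j}|\nabla\mu_k|$ a.e.\ on this set, and there $w_j\le Cu_k$ for $k\le j$. The other orderings are treated alike. Hence $\sum_j\int w_j|\nabla\phi_j|^2\le C\dss(u)$. Lemma~\ref{lem:scalar} provides $\kappa_j>0$ such that $\hat w_j=(\kappa_j-V)_+$ satisfies
\begin{equation}\label{eq:quad}
\sum_j\int\Big[\frac12(w_j-\hat w_j)^2+w_j(V-\kappa_j)_+\Big]\dd x\le\frac C\Lambda\dss(u).
\end{equation}

Let $S(t)=\{j:\kappa_j>t\}$, and define
\[
\hat u=U(\hat w)=\int_V^\infty\xi^{S(t)}\dd t,\qquad c=\int_0^\infty A\xi^{S(t)}\dd t .
\]
Then
\[
\pi_j:=(A\hat u)_j+V-c_j=\int_0^V\gamma_j^{S(t)}\dd t\quad\text{satisfies}\quad0\le\pi_j\le C(V-\kappa_j)_+ .
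\]
In particular $\pi_j\hat u_j=0$, so $\hat u=\dff H^*(c-V,\dots,c-V)$ componentwise by \eqref{eq:KKT}; that is, $\hat u$ is the maximizer in the definition of $H^*$ at $(c_j-V)_j$. It follows that
\[
\Delta_c=\tfrac12(u-\hat u)\cdot A(u-\hat u)+\pi\cdot u .
\]
This is at most $C$ times the integrand in \eqref{eq:quad}, summed over $j$. Lemma~\ref{lem:dual} finishes the proof.
\end{proof}

\section{Time-discrete approximation and existence of weak solutions}

We return to the general hypotheses. Let
\[
y_i(r)=\int_0^r\sqrt{F_i''(t)}\dd t,\qquad\kappa_i(r)=\sup_{0<t\le1+r}F_i''(t),\qquad y(u)=(y_i(u_i))_i .
\]
By \eqref{hyp:F}, the functions $F_i(r)$, $y_i(r)^2$ and $r^2F_i''(r)$ are comparable, and
\begin{equation}\label{eq:y}
d_{F_i}(r'|r)\le C\big(y_i(r')-y_i(r)\big)^2,\qquad\kappa_i(r)(1+r')^2\le C\big(1+y_i(r)^2+y_i(r')^2\big).
\end{equation}
By \eqref{hyp:H}, $|\partial_{ij}H|\le b(F_i''F_j'')^{1/2}$. Hence, if $y(u)\in H^1$, then $p\in W^{1,1}_\loc$ and
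\begin{equation}\label{eq:py}
|p_i|+|\nabla p_i|\le C\sqrt{\kappa_i(u_i)}\,\big(|y(u)|+|\nabla y(u)|\big).
\end{equation}
The entropy $\ent(u)=\sum_i\int u_i\log u_i$ satisfies $|\ent|\le C(1+\nrg)$ on $\X$; see \cite{JKO} for the lower bound.

\subsection{One step of the scheme}
Given $\tau>0$ and $\hat u\in\X$ of finite energy, the direct method and strict convexity give a unique minimizer $u\in\X$ of $\nrg+\frac1{2\tau}\wass(\cdot,\hat u)^2$. Let $T_i$ be the optimal map from $u_i$ to $\hat u_i$.

\begin{lemma}\label{lem:step}
The minimizer $u$ is admissible, and
\[
a\|\nabla y(u)\|_{L^2}^2\le C+\frac{\ent(\hat u)-\ent(u)}\tau,\qquad\tau\nabla\mu_i=T_i-\mathrm{id}\quad\text{a.e.\ on }\{u_i>0\}.
\]
In particular, $\dss(u)=\wass(u,\hat u)^2/\tau^2$.
\end{lemma}
\begin{proof}
Let $U^s$ be the solution of the heat equation at time $s$ with datum $u$. By Jensen's inequality for the convex function $H-aH_0$, and since $\nabla^2V_i\le M\eins$,
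\[
\nrg(u)-\nrg(U^s)\ge a\int\big[H_0(u)-H_0(U^s)\big]\dd x-Cs=a\int_0^s\|\nabla y(U^t)\|_{L^2}^2\dd t-Cs .
\]
By minimality and the evolution variational inequality for the heat flow \cite[Theorem 4.0.4]{AGS}, the left-hand side is at most $s[\ent(\hat u)-\ent(U^s)]/\tau$. Divide by $s$ and let $s\downarrow0$. Lower semi-continuity gives the first estimate, and \eqref{eq:py} gives admissibility.

Next, let $\xi\in C_c^\infty(\R^d;\R^d)$ and $X_s=\mathrm{id}+s\xi$. Replace $u_i$ by $u_i^s=X_s\#u_i$ and keep the other components. Since $y_i(u_i)\in H^1$, we have $\|y_i(u_i^s)-y_i(u_i)\|_{L^2}=O(s)$. By \eqref{hyp:H} and \eqref{eq:y},
\[
\nrg(u^s)-\nrg(u)=\int\mu_i(u_i^s-u_i)\dd x+O(s^2)=\int_0^s\!\!\int u_i^t\,(\xi\circ X_t^{-1})\cdot\nabla\mu_i\dd x\dd t+O(s^2).
\]
By \eqref{eq:y}, $\sqrt{\kappa_i(u_i)}\,u_i^t\to\sqrt{\kappa_i(u_i)}\,u_i$ in $L^2_\loc$ as $t\to0$. So \eqref{eq:py} shows that the inner integral tends to $\int u_i\,\xi\cdot\nabla\mu_i$. The squared distance from $u_i^s$ to $\hat u_i$ is at most $\int|X_s-T_i|^2u_i$, with equality at $s=0$. Minimality therefore gives $\int u_i\,\xi\cdot(\tau\nabla\mu_i+\mathrm{id}-T_i)=0$.
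\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:exist}, second part]
Iterate the step above, starting from $u^0$. Let $u_\tau(t)$ be the $n$-th iterate $u^n$ for $(n-1)\tau<t\le n\tau$. The energy decreases in each step, and $\sum_n\wass(u^n,u^{n-1})^2\le2\tau\nrg(u^0)$. By \cite[Proposition 3.3.1]{AGS}, along a sequence $\tau\downarrow0$ we have $u_\tau(t)\rightharpoonup u(t)$ weakly in $L^1$ for all $t$, and the limit is $\wass$-continuous. Lemma~\ref{lem:step} yields
\begin{equation}\label{eq:apriori}
\int_0^\infty\dss(u_\tau)\dd t\le2\nrg(u^0),\qquad\int_0^T\|y(u_\tau)\|_{H^1}^2\dd t\le C_T .
\end{equation}

For each $R$, the states with $\nrg\le\nrg(u^0)$ and $\|y\|_{H^1}^2\le R$ form a relatively compact subset of $L^1$. On this set weak convergence implies strong convergence, and $u_\tau(t)$ belongs to it except for a set of times of measure at most $C_T/R$. Hence $u_\tau\to u$ in $L^1((0,T)\times\R^d)$, and a.e.\ along a subsequence.

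By \eqref{eq:y}, $\kappa_i(u_{\tau,i})$ is equi-integrable on bounded sets. By \eqref{eq:py} and \eqref{eq:apriori}, so are $p_\tau$ and $\nabla p_\tau$. Thus $p_\tau\to p$ strongly and $\nabla p_\tau\rightharpoonup\nabla p$ weakly in $L^1_\loc$.

Fix a bounded set in space-time. By Egorov's theorem, $u_\tau$ converges uniformly to a bounded limit outside a subset $E$ of arbitrarily small measure. Outside $E$, the functions $u_{\tau,i}\nabla\mu_{\tau,i}$ and $\sqrt{u_{\tau,i}}\,\nabla\mu_{\tau,i}$ converge weakly to $u_i\nabla\mu_i$ and $\sqrt{u_i}\,\nabla\mu_i$. In particular, $\int_0^\infty\dss(u)\dd t\le2\nrg(u^0)$. On $E$, the $L^1$-norm of $u_{\tau,i}\nabla\mu_{\tau,i}$ is at most $C(\iint_Eu_{\tau,i})^{1/2}$, which is uniformly small. So the fluxes converge in the sense of distributions.

Finally, for $\zeta\in C_c^\infty(\R^d)$, Lemma~\ref{lem:step} and Taylor's formula give
\[
\Big|\int\zeta\,(u_i^n-u_i^{n-1})\dd x+\tau\int u_i^n\nabla\mu_i^n\cdot\nabla\zeta\dd x\Big|\le\|\nabla^2\zeta\|_{L^\infty}\wass(u^n,u^{n-1})^2 .
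\]
The errors sum to $O(\tau)$, so the limit solves \eqref{eq:pde}.
\end{proof}

\section{Convergence to equilibrium}\label{sct:longtime}

\begin{proof}[Proof of Theorem~\ref{thm:longtime}]
We use De Giorgi's variational interpolation. Fix $\hat u$, let $u_r$ be the minimizer for the step size $r$, and put
\[
D_r=\frac{\wass(u_r,\hat u)^2}{r^2},\qquad e_r=\nrg(u_r)-\nrg(\bar u),\qquad G(r)=e_r+\frac r2D_r .
\]
Then $G(r)\le\nrg(\hat u)-\nrg(\bar u)$. By \cite[Theorem 3.1.4]{AGS}, $G$ is locally Lipschitz with $G'=-D_r/2$ a.e. Lemma~\ref{lem:step} and \eqref{eq:ED} give $2\lambda e_r\le D_r$. Hence $\lambda G\le-(1+\lambda r)G'$, so $(1+\lambda r)G(r)$ is non-increasing. We also have $G(\tau)\ge(1+\lambda\tau)e_\tau$. Therefore
\[
e_\tau\le(1+\lambda\tau)^{-2}\big[\nrg(\hat u)-\nrg(\bar u)\big].
\]
Iterating and using lower semi-continuity of $\nrg$ as $\tau\downarrow0$ gives the decay of the energy. For solutions that satisfy the energy inequality, the decay follows from \eqref{eq:ED} and Gronwall's lemma.

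It remains to bound the $L^1$-distance. By \eqref{hyp:F}, $F_i''(\bar r)(\bar r-r)^2\le C\,d_{F_i}(r|\bar r)$ for $0\le r<\bar r$. Since the masses agree,
\[
\|u_i-\bar u_i\|_{L^1}^2=4\Big(\int(\bar u_i-u_i)_+\dd x\Big)^2\le C\int_{\{\bar u_i>0\}}\frac{\mathrm dx}{F_i''(\bar u_i)}\int d_{F_i}(u_i|\bar u_i)\dd x .
\]
The last integral is controlled by \eqref{eq:coercive}. The preceding one is finite if $F_i$ is quadratic. In all other cases under consideration, \eqref{eq:pq} holds. Then $\{\bar u_i>0\}=\{V_i<\bar c_i\}$, and on this set $1/F_i''(\bar u_i)\le C_F\beta_i'((\bar c_i-V_i)/b)$. This function is integrable by the coarea formula, because $\beta_i'$ is integrable at zero and $t\mapsto|\{V_i<t\}|$ is Lipschitz near $\bar c_i$.
\end{proof}

\appendix
\section{Verification of Proposition~\ref{prp:sharp}}

(1) In polar coordinates, $h=u^2v^2/(u^2+v^2)=r^2(1-\alpha)/8$ with $\alpha=\cos4\vartheta$. The eigenvalues of $\dff^2h$ are
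\[
\frac{1+3\alpha}4\pm\frac12\sqrt{1+3\alpha^2}\in\Big[-\frac32,2\Big].
\]
On the diagonal they are $\frac12$ in the direction $(1,1)$ and $-\frac32$ in the direction $(1,-1)$. This gives the range of convexity. Theorem~\ref{thm:whole} with $a=1-3\eps/2$ and $b=1+2\eps$ gives the lower bound on $\lambda$.

For the upper bound, write $V$ and $\mass$ for the common potential and mass, and let
\[
u^t=\dff H^*(c^t-V+tx_1,\ c^t-V-tx_1).
\]
By symmetry, a single constant $c^t$ adjusts both masses, and $c^t\to c^0$ as $t\to0$. The state $u^t$ is admissible, $\dss(u^t)=2\mass t^2$, and $u^0=\bar u$ has the components $(c^0-V)_+/(1+\eps/2)$. On $\Omega=\{V<c^0\}$ we have $(u_1^t-u_2^t)/t\to2x_1/a$. By \eqref{eq:coercive}, $\nrg(u^t)-\nrg(\bar u)\ge\frac a4\|u_1^t-u_2^t\|_{L^2}^2$. Fatou's lemma and the identity $\mass=-\int x_1\partial_{x_1}\bar u_1$ give
\[
\liminf_{t\to0}\frac{\nrg(u^t)-\nrg(\bar u)}{t^2}\ge\frac1a\int_\Omega x_1^2\dd x=\frac{\mass(1+\eps/2)}{a\Lambda}.
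\]
This is the upper bound on $\lambda$.

\medskip
For (2) and (3) we use one construction. Fix $c_2$, let $v_0$ solve $\partial_2H(0,v_0)=(c_2-V_2)_+$, and put $W=V_1+\partial_1H(0,v_0)$. Let $c_1(x)$ take two values, with a jump only at points where $W$ exceeds both. Define
\[
u=\dff H^*(c_1-V_1,\ c_2-V_2).
\]
By \eqref{eq:KKT}, $u_1>0$ exactly where $c_1>W$, and $u=(0,v_0)$ elsewhere. So $u$ is continuous, and $\mu_i$ is locally constant on $\{u_i>0\}$. If $u$ is admissible, then $\dss(u)=0$. If both values of $c_1$ occur on $\{u_1>0\}$, then $u$ is not the minimizer for its masses.

\medskip
(2) With $c_2=k$, we get $W=V_1+\frac{kA_{12}}{A_{22}}(1-V_1)_+$. Thus $W(0)>1$, while $W=1$ where $V_1=1$. Let $c_1$ take two different values in $(1,W(0))$, one for $x<0$ and one for $x>0$. The resulting state is Lipschitz, and hence admissible.

\medskip
(3) The coupling is $h(u,v)=k(u,v^2)$ with $k(u,y)=uy^2/(u+y)$. The Hessian of $k$ is bounded, and $|\partial_yk|\le2y$. Hence $|\partial_{uu}h|\le C$, $|\partial_{uv}h|\le Cv$ and $|\partial_{vv}h|\le Cv^2$, which gives \eqref{hyp:H}.

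With $V=|x|^2/2$ and $c_2=2$, we get $W=V+\eps(2-V)_+^{2/3}$. Put $\delta=\eps^3/8$. Then $W=2+\delta$ where $V=2-\delta$, and $W=2$ where $V=2$. Take $c_1=1$ on $\{V<2-\delta\}$ and $c_1=2+\delta/2$ elsewhere. Then $u_1$ is positive near the origin and near $\{V=2\}$. The state is admissible, since $p_1=\max\{c_1,W\}-V$ and $p_2=(2-V)_+$. As $\eps\to0$, its masses tend to those of $(1-V)_+$ and $(2-V)_+^{1/3}$.\qed

\end{document}
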